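\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}_3}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Spec}{Spec}
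\DeclareMathOperator{\tr}{tr}

\title{Pole orders and potential diagonalizability in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartlett, Le Hung and Levin that, for $p\geq 5$, three-dimensional potentially crystalline representations of weight $(2,1,0)$ are potentially diagonalizable. Their dimension estimates are replaced by a telescoping count of the pole orders of a connection along a chain of lattices. After an unramified base change of large degree, this count suffices whatever the form of the equations imposed by Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At the places above $p$, the automorphy lifting theorems of \cite{BLGGT} require the local Galois representations to be \emph{potentially diagonalizable}. This means that, over some finite extension of the base field, a stable lattice becomes crystalline and shares an irreducible component of the crystalline lifting ring with a sum of characters. The condition is hard to verify because the extension may be very ramified. It is known for ordinary representations, in a range of small weights over unramified fields \cite{BLGGT,GL}, and for two-dimensional potentially Barsotti--Tate representations \cite{Kis09,GK}. Bartlett, Le Hung and Levin recently added the following case \cite[Theorem 1.1]{BLL}, and the purpose of this paper is to give a simpler proof of it.

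\begin{thm}\label{thm-main}
Suppose $p\geq 5$ and let $K/\Q_p$ be a finite extension. If $\rho\colon G_K\to\GL_3(\overline{\Q}_p)$ is potentially crystalline, with Hodge--Tate weights $(2,1,0)$ at every embedding of $K$, then $\rho$ is potentially diagonalizable.
\end{thm}

In \cite[\S7]{BLL} this theorem is applied to automorphy lifting, the Breuil--M\'ezard conjecture and the weight part of Serre's conjecture.

Like the original proof, ours follows the method of \cite{Kis09}. One places two representations in a flat family with reduced special fibre, so that it is enough to connect them modulo $p$. The difficulty is to prove reducedness, and this comes down to a dimension bound. Write $e$ and $f$ for the ramification index and residue degree of $K$. The argument has three steps.

\textit{Step 1 - Equations:} In Sections~\ref{sec-BK} and~\ref{sec-chains} we describe lattices in crystalline representations of weight $(2,1,0)$ by finitely many equations. For each of the $f$ embeddings of the residue field there is a connection $\nabla$ and a chain of lattices $L_0,\ldots,L_e$. Each $L_i$ lies on a hyperplane section of a four-dimensional cone attached to $L_{i-1}$. Frobenius links the $f$ chains in a cycle: modulo $p$, the operator $u^e\nabla$ at the end of one chain determines the connection for the next.

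\textit{Step 2 - Pole orders:} Section~\ref{sec-dim} contains the new ideas. In characteristic $p$, let $r_i\leq i$ be the order of the pole of $\nabla$ on $L_i$. One $3\times 3$ matrix shows that $L_i$ has at most $2+r_i-r_{i-1}$ parameters. The sum telescopes to the required bound $3e$, and the bound is strict away from an open set of generic chains. It remains to deal with the cycle. Cutting it open weakens the estimate by less than $9e$, however large $f$ is. So if $f>9e$, which base change allows, we may assume that one of the chains is generic. At a generic chain the relevant truncation of $u^e\nabla$ lies in a single conjugacy class, and the cycle can be cut there at no cost.

\textit{Step 3 - Diagonal points:} In Section~\ref{sec-PD} we choose a lattice in $\rho$ whose Breuil--Kisin module has diagonal reduction. Keeping this reduction fixed, we move the chains to ones which lift to a sum of characters.

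\begin{rmk}
\begin{enumerate}
\item Several ideas are taken from \cite{BLL}: using chains together with a truncated connection, cutting out the weight $(2,1,0)$ by one equation per step inside a Cohen--Macaulay space, and the projective lines in Lemma~\ref{lem-fixed}. Such chains go back to \cite{PR} and appear for crystalline representations in \cite{Bar}. Explicit equations for the monodromy condition were used in \cite{LLLM}. A more general criterion of the kind in Proposition~\ref{prop-criterion} is given in \cite[Proposition 1.7]{PY}.
\item No result of \cite{BLL} is used. The $p$-adic Hodge theory we need is due to Kisin and Liu, and is stated in Section~\ref{sec-inputs}. Section~\ref{sec-dim} takes the place of \cite[\S5]{BLL}, with its elimination of variables, degenerations, case analysis and Mirkovi\'c--Vilonen cycles. Since our family is written down in mixed characteristic, no comparison with a moduli stack of Galois representations is needed either.
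\item We do not reprove \cite[Theorem 1.5]{BLL}, which describes a resolution of that stack for $3\mid e$ and any $f$. Its role is played by Theorem~\ref{thm-reduced}, which has no congruence condition on $e$ but needs $f$ to be large.
\end{enumerate}
\end{rmk}

\section{Breuil--Kisin modules with connection}\label{sec-BK}

\subsection{Setup}
Throughout, $p\geq5$.
\begin{itemize}
\item Let $k$ be the residue field of $K$ and put $W=W(k)$ and $K_0=W[1/p]$. Choose a uniformizer $\pi$, with Eisenstein polynomial $E\in W[u]$, and let $K_\infty$ be generated over $K$ by a compatible system of $p$-power roots of $\pi$.
\item Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing all conjugates of $K$, with uniformizer $\varpi$ and residue field $\F$. A \emph{coefficient ring} is a complete Noetherian local $\cO$-algebra $A$ with finite residue field. Put
\[
\fS_A=(W\otimes_{\Z_p}A)[[u]]=\prod_{\tau\in\Z/f\Z}A[[u]].
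\]
The factors are numbered so that the $A$-linear Frobenius is $\varphi(x)_{\tau+1}=x_\tau(u^p)$. In the $\tau$-th factor $E=\prod_{i=1}^e(u-\pi_{\tau,i})$, with distinct $\pi_{\tau,i}\in\varpi\cO$. A prime on a series or matrix denotes $d/du$.
\item We use the subrings $S\subset S_{\max}$ of $K_0[[u]]$ given by
\[
S=\Big\{\sum_j a_j\frac{u^j}{\lfloor j/e\rfloor!}\Big\},\qquad
S_{\max}=\Big\{\sum_j a_j\frac{u^j}{p^{\lfloor j/e\rfloor}}\Big\},
\]
where $a_j\in W$ tends to $0$. The ring $S_{\max}$ is the $p$-adic completion of $W[u,E/p]$, and its elements converge on the disc $|u|\leq|\pi|$. The element $c=\varphi(E)/p$ is a unit of $S$. In particular $\varphi(S_{\max})\subset S$.
\item Put $P=W[u]_{<2e}\oplus E^2S_{\max}$, where the subscript bounds the degree. This is a subring of $S_{\max}$ containing $p^2S_{\max}$. If $n=\lfloor j/e\rfloor\geq p$ then $u^{j-1}\in p^{n-1}S_{\max}$ and $v_p(n!)\leq n-3$. Hence $S\subset W[u]+up^2S_{\max}$, which gives
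\begin{equation}\label{eq-rings}
S\subset P,\qquad u^{-1}S\cap K_0[[u]]\subset P.
\end{equation}
We write $P_A$ and $S_{\max,A}$ for the $p$-adically completed tensor products with $A$ over $\Z_p$. They are $\fS_A$-algebras, because $u^{ep}\in pP$.
\end{itemize}

\subsection{Results of Kisin and Liu}\label{sec-inputs}

A \emph{Frobenius matrix} over a coefficient ring $A$ is an $X\in\Mat(\fS_A)\cap\GL_3(\fS_A[1/E])$ such that $X^*:=E^2X^{-1}$ has entries in $\fS_A$. It defines a Breuil--Kisin module $\fM=\fS_A^3$ of height $\leq2$. Fontaine's exact covariant functor attaches to it a free $A$-module $T(X)$ of rank three with a continuous action of $G_{K_\infty}$, compatibly with change of $A$ (see \cite[Lemma 1.2.7]{Kis09}, and pass to the limit). We give the cyclotomic character weight $-1$. By duality, Theorem~\ref{thm-main} does not depend on this convention.

Suppose $A$ is finite flat over $\cO$. Then $X$ is invertible over $(K_0\otimes A)[[u]]$, and by $u$-adic iteration the equations
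\begin{equation}\label{eq-connection}
\omega=(X\Omega-X')X^{-1},\qquad \Omega=pu^{p-1}\varphi(\omega)
\end{equation}
have a unique solution $\omega(X),\Omega(X)$ over this ring. These are the matrices of Kisin's connection on $\fM$ and on $\varphi^*\fM$. They are meromorphic on the open unit disc. The poles of $\omega(X)$ lie among the zeros of the $\varphi^n(E)$ with $n\geq0$, and those of $\Omega(X)$ among the zeros with $n\geq1$.

\begin{thm}[Kisin, Liu]\label{thm-KL}
Let $X$ be a Frobenius matrix over a coefficient ring $A$ which is finite flat over $\cO$.
\begin{enumerate}
\item $T(X)[1/p]$ extends to a crystalline representation of $G_K$ if and only if $\omega(X)$ has at most simple poles at the zeros of $E$. If moreover $A[1/p]$ is a field, the labelled Hodge--Tate weights are the exponents of the elementary divisors of the $X_\tau$ at the points $\pi_{\tau,i}$.
\item Restriction to $G_{K_\infty}$ is fully faithful on crystalline representations. Every $G_K$-stable $\cO$-lattice of rank three in a crystalline representation with weights in $[0,2]$ comes from a Frobenius matrix over $\cO$.
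\item If the conditions in (1) hold, then $T(X)$ is $G_K$-stable if and only if $u\Omega(X)$ has entries in $S\otimes_{\Z_p}A$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[1.3.15, 2.1.5, 2.1.14, 2.1.15]{Kis06}. The poles are required there to be simple at the zeros of every $\varphi^n(E)$, which follows inductively from the case $n=0$ by \eqref{eq-connection}. Part (3) is \cite[Theorem 2.3.5 and \S\S3.4--3.5]{Liu}, which applies as $2\leq p-2$. That result says that the lattice is $G_K$-stable exactly when $S\otimes_\varphi\fM$ is preserved by Breuil's monodromy operator, and this operator is $-u(\frac{d}{du}+\Omega(X))$. Both papers use $\Z_p$-coefficients. We apply them to the $W[[u]]$-module underlying $\fM$, and the action of $A$ is carried along by functoriality.

We also need the following from \cite[2.7.7, 3.3.8]{Kis08}. The lifting ring of any $\overline\rho\colon G_K\to\GL_3(\F)$ has a unique reduced $\cO$-flat quotient $R_{\overline\rho}$ whose $\overline\Q_p$-points are the crystalline lifts of weight $(2,1,0)$, and $R_{\overline\rho}[1/p]$ is regular.

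\subsection{Finitely many equations}

\begin{defn}\label{def-pair}
A \emph{pair} $(X,\Gamma)$ over a coefficient ring $A$ consists of a Frobenius matrix $X$ and a matrix $\Gamma\in\Mat((W\otimes A)[u]_{<2e})$. The pair is \emph{transversal} if
\[
N:=(X\Gamma-X')X^*/E
\]
has entries in $\fS_A$. It is \emph{crystalline} if, in addition, there is a $\Delta\in\Mat(S_{\max,A})$ with
\begin{equation}\label{eq-crys}
\Gamma+E^2\Delta=c^{-1}u^{p-1}\varphi(N)+pu^{p-1}\varphi(X\Delta X^*)\qquad\text{in }\Mat(P_A).
\end{equation}
\end{defn}

\begin{lemma}\label{lem-finite}
A transversal pair is crystalline if and only if $18ef$ elements of $A$, whose formation commutes with change of $A$, vanish. If $pA=0$ these equations say that
\begin{equation}\label{eq-modp}
\Gamma\equiv c^{-1}u^{p-1}\varphi(N)\pmod{u^{2e}},
\end{equation}
and the right side depends only on $N$ modulo $u^{e-1}$.
\end{lemma}

\begin{proof}
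Project \eqref{eq-crys} to the two summands of $P_A$. The second component has the form $\Delta=\Delta_0+p\lambda(\Delta)$ with $\lambda$ linear over $A$, so it has a unique solution. Substituting this into the first component leaves an equality in $\Mat((W\otimes A)[u]_{<2e})$, which is free of rank $18ef$. The first projection is a ring homomorphism $P_A\to\fS_A/E^2$, and this gives \eqref{eq-modp}. The last claim holds because $p-1+p(e-1)\geq2e$.
\end{proof}

\begin{prop}\label{prop-criterion}
Let $A$ be finite flat over $\cO$. Then $T(X)$ is a $G_K$-stable lattice in a crystalline representation if and only if $X$ belongs to a crystalline pair $(X,\Gamma)$. In that case $\Omega(X)\in\Mat(P_A)$, and $\Gamma$ is its first component.
\end{prop}

\begin{proof}
Take any $\Omega=\Gamma+E^2\Delta\in\Mat(P_A)$ and define $\omega$ by the first equation in \eqref{eq-connection}. Then
\[
E\omega=N+EX\Delta X^*.
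\]
By Weierstrass division, $\omega$ has at most simple poles at the zeros of $E$ exactly when $(X,\Gamma)$ is transversal. In that case the second equation in \eqref{eq-connection} is \eqref{eq-crys}, since $\varphi(E)=pc$.

So a crystalline pair has $\Omega(X)=\Gamma+E^2\Delta$. The right side of \eqref{eq-crys} has entries in $S\otimes A$, and Theorem~\ref{thm-KL} shows that $T(X)$ is a stable lattice in a crystalline representation. Conversely, if $T(X)$ is such a lattice then $\Omega(X)\in\Mat(P_A)$ by Theorem~\ref{thm-KL}(3) and \eqref{eq-rings}. Theorem~\ref{thm-KL}(1) and the first paragraph then give a crystalline pair.
\end{proof}

\section{Chains of lattices}\label{sec-chains}

\subsection{Setup continued}
We fix $\tau$ for the moment and omit it from the notation, so that $E=\prod_i(u-\pi_i)\in\cO[u]$.
\begin{itemize}
\item A \emph{lattice} over an $\cO$-algebra $A$ is a finite projective $A[u]$-submodule $L\subset A[u,1/E]^3$ with $L[1/E]=A[u,1/E]^3$. Put $L_0=A[u]^3$. The lattices with $EL_0\subset L\subset E^{-1}L_0$ form a projective $\cO$-scheme $\Gr$.
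\item Let $Q\subset\mathbb P^9_\cO$ be the scheme of points $[t:M]$, where $t$ is a scalar and $M$ is a $3\times3$ matrix whose trace and $2\times2$ minors vanish. On $Q$ we have $MBM=\tr(BM)M$ for every matrix $B$, and so $M^2=0$.
\end{itemize}
The scheme $Q$ is a cone over the flag variety of $\GL_3$, with vertex $[1:0]$ and projection $[t:M]\mapsto(\operatorname{im}M\subset\ker M)$. The minors alone define a flat $\cO$-scheme with integral Cohen--Macaulay fibres \cite{HE}, and the trace is non-zero on each fibre. Hence $Q$ is flat over $\cO$, with integral Cohen--Macaulay fibres of dimension four.

\subsection{Neighbours}
The following construction identifies $Q$ with the quasi-minuscule Schubert variety (compare \cite[\S7]{NP}). Let $v=u-\pi_i$ for some $i$.

\begin{const}\label{const-neighbour}
Let $L$ be a lattice with basis $x=(x_1,x_2,x_3)$, and use this basis to let constant matrices act on $L$. For $[t:M]\in Q(A)$ put
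\[
\Lambda=vL+\ker(M|_L)+(t+M/v)L.
\]
Locally on $\Spec A$ we are in one of two cases.
\begin{enumerate}
\item[(a)] $t=1$. Since $(1+M/v)^{-1}=1-M/v$, the module $\Lambda$ has basis $x(1+M/v)$.
\item[(b)] Some entry of $M$ is a unit. After a constant change of basis, $Mx_3=x_1$ and $Mx_1=Mx_2=0$. Then $\Lambda$ has basis $(v^{-1}x_1+tx_3,\ x_2,\ vx_3)$.
\end{enumerate}
Thus $\Lambda$ is a lattice with $vL\subset\Lambda\subset v^{-1}L$ and $\det\Lambda=\det L$, and $[t:M]$ can be read off from $\Lambda$. We call $\Lambda$ a \emph{$v$-neighbour} of $L$. The vertex corresponds to $\Lambda=L$.

A constant change of basis conjugates $M$. Replacing $x$ by $xg$, where $g\equiv1+vg_1$ modulo $v^2$, replaces the coordinates of $\Lambda$ by $[t-\tr(g_1M):M]$. This is immediate in case (b), which is schematically dense in $Q_A$. So the notion of neighbour does not depend on the basis.

In case (b), replacing $x_1$ by $x_1+tvx_3$ gives $\Lambda=\langle v^{-1}x_1,x_2,vx_3\rangle$. We call such a basis of $L$ \emph{adapted} to $\Lambda$. The flag attached to $\Lambda$ is then $\langle x_1\rangle\subset\langle x_1,x_2\rangle$ in $L/vL$.
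\end{const}

Let $D$ be a derivation of $L$ over $a\frac{d}{du}$, where $a\in A[u]$, and write $Dx=xB$. Consider the linear form
\[
\ell_D=\big(ta+\tr(BM)\big)\big|_{v=0}
\]
on $Q$. The change of basis $x\mapsto xg$ above replaces $B$ by $B+ag_1$ modulo $v$, so $\ell_D$ does not depend on the basis.

\begin{lemma}\label{lem-hyperplane}
If $\ell_D$ vanishes at $\Lambda$ then $vD$ preserves $\Lambda$. The converse holds if $A$ is a field and $\Lambda\neq L$. The form $\ell_D$ vanishes at the vertex if and only if $a|_{v=0}=0$.
\end{lemma}

\begin{proof}
In case (a), the matrix of $vD$ in the basis $x(1+M/v)$ is
\[
vB+BM-MB-v^{-1}\big(a+\tr(BM)\big)M.
\]
In case (b) take an adapted basis, so that $\ell_D(\Lambda)=B_{31}|_{v=0}$. The matrix of $vD$ in the basis $(v^{-1}x_1,x_2,vx_3)$ is
\begin{equation}\label{eq-key}
\widetilde B=\begin{pmatrix}
vB_{11}-a & v^2B_{12} & v^3B_{13}\\
B_{21} & vB_{22} & v^2B_{23}\\
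v^{-1}B_{31} & B_{32} & vB_{33}+a
\end{pmatrix}.
\end{equation}
These formulas give the first two claims, and the third is clear.
\end{proof}

\subsection{Admissible chains}

A \emph{chain} is a sequence $L_\bullet=(L_0,L_1,\ldots,L_e)$ in which $L_0=A[u]^3$ and $L_i$ is a $(u-\pi_i)$-neighbour of $L_{i-1}$. The chains form a closed subscheme $\Ch\subset\Gr^e$. It is an iterated $Q$-bundle, so it is flat over $\cO$ with Cohen--Macaulay fibres of dimension $4e$. We say that the $i$-th step is \emph{trivial} if $L_i=L_{i-1}$.

\begin{defn}
Given $\Gamma\in\Mat(A[u])$, put $\nabla=\frac{d}{du}+\Gamma$ and $D_i=(u-\pi_1)\cdots(u-\pi_i)\nabla$. A chain is \emph{admissible} for $\Gamma$ if $\ell_{D_{i-1}}(L_i)=0$ for $1\leq i\leq e$.
\end{defn}

These conditions are imposed in order: by Lemma~\ref{lem-hyperplane} the $i$-th implies that $D_i$ preserves $L_i$, so that the next makes sense. Admissibility is therefore given locally by $e$ equations. The same lemma describes it over a field.
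\begin{itemize}
\item In characteristic zero, a chain is admissible if and only if $D_iL_i\subset L_i$ for all $i$ and no step is trivial.
\item In characteristic $p$, a chain is admissible if and only if $u^i\nabla L_i\subset L_i$ for all $i$ and the first step is not trivial.
\end{itemize}

When we discuss pairs $(X,\Gamma)$, a lattice or a chain will mean one for each $\tau$. Over a coefficient ring, $A[u]/E^2=A[[u]]/E^2$, and so points of $\Gr$ can be identified with their completions. Let $L(X)$ be the lattice whose completion has the columns of $EX^{-1}$ as a basis. In this basis the matrix of $E\nabla$ is
\begin{equation}\label{eq-end}
X\big(\Gamma EX^{-1}+(EX^{-1})'\big)=N+E'.
\end{equation}
So $(X,\Gamma)$ is transversal if and only if $E\nabla$ preserves $L(X)$.

\begin{lemma}\label{lem-weights}
Let $(X,\Gamma)$ be a crystalline pair over the ring of integers $A$ of a finite extension of $\cO[1/p]$. Then $T(X)$ has weight $(2,1,0)$ if and only if there is an admissible chain over $A[1/p]$ ending at $L(X)$. This chain is unique, and it extends to an admissible chain over $A$ ending at $L(X)$.
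\end{lemma}

\begin{proof}
Over $A[1/p]$ the $\pi_i$ are distinct. So $L_i$ has to agree with $L(X)$ at $\pi_1,\ldots,\pi_i$ and with $L_0$ elsewhere. These lattices form a chain without trivial steps exactly when the elementary divisors of $X$ have exponents $(2,1,0)$ at every $\pi_i$. The inclusion $D_iL_i\subset L_i$ can be checked one point at a time, where it follows from $\nabla L_0\subset L_0$ or from transversality. The last assertion is the valuative criterion of properness.
\end{proof}

\section{Dimension bounds via pole orders}\label{sec-dim}

\subsection{Main result}
In this section all schemes are over $\F$, so $v=u$ at every step and $\Ch$ does not depend on $\tau$. Dimensions are computed on $\overline\F$-points. We assume $e\geq2$ and use the following notation.
\begin{itemize}
\item $\bM=\Mat(\F[u]_{<2e})$ and $\fg=\Mat(\F[u]/u^{e-1})$ are viewed as affine spaces, of dimensions $18e$ and $m=9(e-1)$. The unit group of $\fg$ is $\cG$.
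\item $Z$ is the scheme of triples $z=(\Gamma,L_\bullet,\beta)$, where $\Gamma\in\bM$, $L_\bullet$ is a chain and $\beta$ is a basis of $L_e/u^{e-1}L_e$. It is Cohen--Macaulay of dimension $22e+m$.
\item $V\subset Z$ is the closed subscheme on which $L_\bullet$ is admissible for $\Gamma$. For $z\in V$ the operator $u^e\nabla$ acts linearly on $L_e/u^{e-1}L_e$, and $\nu(z)\in\fg$ is its matrix in the basis $\beta$.
\end{itemize}

\begin{thm}\label{thm-reduced}
Suppose $f>9e$, and let $\Phi_\tau\colon\fg\to\bM$, for $\tau\in\Z/f\Z$, be arbitrary morphisms. Then the scheme
\[
Y_\Phi=\big\{(z_\tau)\in V^f\ :\ \Gamma(z_{\tau+1})=\Phi_\tau(\nu(z_\tau))\text{ for all }\tau\big\}
\]
is reduced, and the $19ef$ equations which locally define it in $Z^f$ form a regular sequence.
\end{thm}

\subsection{One step}
An endomorphism of $\overline\F^3$ is \emph{regular} if it has a cyclic vector. A regular endomorphism has finitely many stable subspaces. For any non-scalar endomorphism, the variety of stable flags has dimension at most one.

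Fix $\Gamma\in\bM(\overline\F)$, and let $L$ be a lattice with $\det L=\det L_0$. The \emph{pole order} $r(L)$ is the least $r\geq0$ with $u^r\nabla L\subset L$. If $r=r(L)\geq1$ then $u^r\nabla$ induces a non-zero endomorphism $n(L)$ of $L/uL$. Its trace is zero, because $\nabla$ has no pole on $\det L$. As $p\neq3$, it follows that $n(L)$ is not a scalar.

\begin{lemma}\label{lem-step}
For $j\in\Z$, let $Q_j\subset Q$ be the closed set of neighbours $\Lambda$ of $L$ with $r(\Lambda)\leq r(L)+j$. If $Q_j$ is non-empty then
\[
\dim Q_j\leq j+2.
\]
The inequality is strict if $r(L)\geq1$, $n(L)$ is regular and $j\leq0$.
\end{lemma}

\begin{proof}
Put $r=r(L)$ and $D=u^r\nabla$, so that $a=u^r$. If $\Lambda\neq L$ lies in $Q_j$ then $u^{j-1}\widetilde B$ is integral, where $\widetilde B$ is the matrix \eqref{eq-key} for an adapted basis.

For $j\geq2$ there is nothing to prove. Apart from the vertex, $Q_1$ lies in the zero locus of $\ell_D$. This locus has dimension three, because either $a=1$ or $B(0)=n(L)$ is not a scalar.

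Now let $j\leq0$, so that $\widetilde B\equiv0$ modulo $u$. If $r=0$ the top left entry of $\widetilde B$ makes this impossible. Then $Q_0=\{L\}$, and $Q_j$ is empty for $j<0$. So assume $r\geq1$ and write $n=n(L)=B(0)$. The entries of $\widetilde B$ below the diagonal show that $n$ preserves the flag of $\Lambda$. Let $b$ be the dimension of the variety of $n$-stable flags. Thus $b\leq1$, and $b=0$ if $n$ is regular.
\begin{itemize}
\item $Q_0$ lies in the cone over this variety, so $\dim Q_0\leq b+1$.
\item $Q_{-1}$ is closed and does not contain the vertex. It therefore meets each line through the vertex in a finite set, and $\dim Q_{-1}\leq b$.
\item If $\Lambda\in Q_{-2}$ then $r\geq2$ and $\widetilde B\equiv0$ modulo $u^3$. Hence every entry of $n$ other than $n_{13}$ vanishes. So $n$ is not regular, and the flag of $\Lambda$ is $\operatorname{im}n\subset\ker n$. As $Q_{-2}\subset Q_{-1}$, the set $Q_{-2}$ is finite.
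\item A point of $Q_{-3}$ would also force $n_{13}=0$. So $Q_{-3}$ is empty.\qedhere
\end{itemize}
\end{proof}

\subsection{One chain}
For an admissible chain and $1\leq i\leq e$, let $n_i$ be the endomorphism of $L_i/uL_i$ induced by $u^i\nabla$. It equals $n(L_i)$ if $r(L_i)=i$, and it is zero otherwise. We call the chain \emph{generic} if every $n_i$ is regular. This defines an open subscheme $V^{\gen}\subset V$. Put $d=3e+m$.

\begin{prop}\label{prop-chain}
\begin{enumerate}
\item The fibres of $\Gamma\colon V\smallsetminus V^{\gen}\to\bM$ have dimension at most $d-1$.
\item The morphism $\Gamma\colon V^{\gen}\to\bM$ is smooth of relative dimension $d$.
\item Let $\fo\subset\fg$ be the $\cG$-conjugacy class of the nilpotent Jordan block of size three. Then $\nu$ maps $V^{\gen}$ to $\fo$, and $(\Gamma,\nu)\colon V^{\gen}\to\bM\times\fo$ is smooth of relative dimension $d-\dim\fo$.
\end{enumerate}
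\end{prop}

\begin{proof}
We first read off $n_i$ from \eqref{eq-key}, with $D=u^{i-1}\nabla$. The first step is not trivial, and $n_1$ is lower triangular with diagonal $(-1,0,1)$. So $n_1$ is always regular. Let $i\geq2$. If the $i$-th step is trivial then $n_i=0$. Otherwise, in an adapted basis, $B(0)=n_{i-1}$ has $B_{31}(0)=0$ and
\begin{equation}\label{eq-leading}
n_i=\begin{pmatrix}0&0&0\\ B_{21}(0)&0&0\\ *&B_{32}(0)&0\end{pmatrix}.
\end{equation}
This is regular if and only if $B_{21}(0)B_{32}(0)\neq0$.

(1) Fix $\Gamma$, and partition the admissible chains according to the integers $r_i=r(L_i)\in[0,i]$. Choosing $L_1,\ldots,L_e$ in turn and using Lemma~\ref{lem-step}, we see that each part has dimension at most
\[
\sum_{i=1}^e(2+r_i-r_{i-1})=2e+r_e\leq3e.
\]
Subdivide the non-generic chains according to the least $i$ for which $n_i$ is not regular. Then $i\geq2$, $r_{i-1}=i-1$, and $n_{i-1}$ is regular. We claim that the $i$-th term of the sum can be lowered by one. If $r_i<i$ this is the last part of Lemma~\ref{lem-step}. If $r_i=i$ then the step is not trivial, and one of $B_{21}(0)$ and $B_{32}(0)$ vanishes. Since $B_{31}(0)=0$, either the line or the plane in the flag of $L_i$ is stable under $n_{i-1}$. There are finitely many stable lines and planes. So the flag has at most one parameter, and $L_i$ has at most two rather than three. This proves the claim, and the choice of $\beta$ adds $m$ to the dimension.

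(2) Each step is a hyperplane section of a $Q$-bundle over the scheme of shorter admissible chains. Generic chains avoid the vertices, and $Q$ is smooth elsewhere. It therefore suffices to check that $\ell_D$ has non-zero differential along $Q$ at $L_i$. For $i=1$ its derivative in $t$ is $1$. For $i\geq2$, moving the line $\langle x_1\rangle$ to $\langle x_1+sx_2\rangle$ inside the plane $\langle x_1,x_2\rangle$ changes $\ell_D$ by $sB_{32}(0)$, and $B_{32}(0)\neq0$ by \eqref{eq-leading}.

(3) Over $\overline\F[[u]]$ the lattice $L_e$ has a basis $gu^\mu$, with $g\in\GL_3(\overline\F[[u]])$ and $\mu\in\Z^3$. In this basis the matrix of $u^e\nabla$ is
\[
u^{-\mu}\,u^e(g^{-1}\Gamma g+g^{-1}g')\,u^{\mu}+u^{e-1}\operatorname{diag}(\mu).
\]
The first summand is integral, because the sum is. It is conjugate to a matrix divisible by $u^e$, so its characteristic polynomial is $T^3$ modulo $u^e$. Hence $\nu^3=0$. For a generic chain, a cyclic vector of $n_e$ lifts to a cyclic vector of $\nu$, and so $\nu\in\fo$. Since $V^{\gen}$ is reduced by (2), $\nu$ factors through $\fo$ as a morphism.

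The scheme-theoretic stabilizer of the Jordan block is open in a linear space. It is therefore smooth, and so is the orbit map $\cG\to\fo$. The action of $\cG$ on $\beta$ fixes $\Gamma$ and conjugates $\nu$. Together with (2), this shows that $(\Gamma,\nu)$ is a morphism of smooth schemes which is surjective on tangent spaces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-reduced}}
For $I\subset\Z/f\Z$, let $Y_I\subset Y_\Phi$ be the locus where $z_\tau$ is non-generic exactly for $\tau\in I$. The open subscheme $Y_\emptyset$ is the base change of the smooth morphism $(V^{\gen})^f\to(\bM\times\fo)^f$ along
\[
\fo^f\to(\bM\times\fo)^f,\qquad(\nu_\tau)_\tau\mapsto(\Phi_{\tau-1}(\nu_{\tau-1}),\nu_\tau)_\tau.
\]
So $Y_\emptyset$ is smooth of dimension $fd$. We show that every other $Y_I$ has smaller dimension.

A point of $Y_I$ can be specified as follows. First choose the value $\nu_0$ of $\nu(z_0)$. This determines $\Gamma(z_1)$. Then choose $z_1$, which determines $\Gamma(z_2)$, and continue around the cycle, ending with $z_f=z_0$. By Proposition~\ref{prop-chain}, each $z_\tau$ contributes at most $d$ parameters, and at most $d-1$ if $\tau\in I$.

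If $I=\Z/f\Z$ we ignore the final condition $\nu(z_0)=\nu_0$. Since $f>m$, we obtain
\[
\dim Y_I\leq m+f(d-1)<fd.
\]
Otherwise we may renumber so that $0\notin I$. Then $\nu_0$ lies in $\fo$. By Proposition~\ref{prop-chain}(3), prescribing both $\Gamma(z_0)$ and $\nu(z_0)$ leaves $d-\dim\fo$ parameters for $z_0$. Therefore
\[
\dim Y_I\leq\dim\fo+\big((f-1)d-|I|\big)+(d-\dim\fo)=fd-|I|.
\]

Thus $\dim Y_\Phi\leq fd=\dim Z^f-19ef$. As $Z^f$ is Cohen--Macaulay, the equations form a regular sequence, and $Y_\Phi$ is Cohen--Macaulay of pure dimension $fd$. The smooth open subscheme $Y_\emptyset$ is then dense, so $Y_\Phi$ is reduced.\qed

\section{Potential diagonalizability}\label{sec-PD}

\subsection{A family of crystalline representations}
Fix a crystalline pair $(\overline X,\overline\Gamma)$ over $\F$. Let $\cF$ be the projective $\F$-scheme of chains (one for each $\tau$) which are admissible for $\overline\Gamma$ and end at $L(\overline X)$. By Lemma~\ref{lem-weights}, every crystalline lift of the pair to $\cO$ of weight $(2,1,0)$ has an associated chain, and this reduces to a point of $\cF$.

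\begin{prop}\label{prop-connect}
Suppose $e\geq2$ and $f>9e$. Let $(X_1,\Gamma_1)$ and $(X_2,\Gamma_2)$ be two such lifts, and suppose that their chains reduce to the same connected component of $\cF$. Then $T(X_1)$ and $T(X_2)$, in suitable bases, lift the same representation $\overline\rho$ of $G_K$ and lie on the same geometrically irreducible component of $\Spec R_{\overline\rho}[1/p]$.
\end{prop}

\begin{proof}
In this proof $\Gr$ and $\Ch$ denote the products over all $\tau$.

\emph{Construction of the family.} Let $A_0$ be the completed local ring of $\Gr$ at $L(\overline X)$. Choose a basis matrix $U_0$ of the universal lattice over $\fS_{A_0}$ which lifts $E\overline X^{-1}$. For $j=1,2$ the lattice $L(X_j)$ defines a map $A_0\to\cO$. Under this map
\[
EX_j^{-1}=U_0(1+\varpi H_j)\qquad\text{for some }H_j\in\Mat(\fS_\cO).
\]
Let $H_3,\ldots,H_{mf+2}\in\Mat(\fS_\cO)$ lift an $\F$-basis of $\Mat(\fS_\F/u^{e-1})$. Put
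\[
A=A_0[[s_1,\ldots,s_{mf+2},w_1,\ldots,w_{18ef}]],\qquad U=U_0\Big(1+\sum_js_jH_j\Big),\qquad X=EU^{-1}.
\]
Let $\Gamma$ be obtained by adding the variables $w_j$ to the coefficients of a lift of $\overline\Gamma$. Then $(X,\Gamma)$ is a pair over $A$ which specializes to both $(X_1,\Gamma_1)$ and $(X_2,\Gamma_2)$.

Let $\cZ=\Ch\times_{\Gr}\Spec A$ be the scheme of chains ending at $L(X)$. It is projective over $A$, and it is flat over $\cO$ because it is flat over $\Ch$. Admissibility for $\Gamma$ is given locally on $\cZ$ by $ef$ equations. The admissible locus lies over the closed subscheme of $\Spec A$ on which $E\nabla$ preserves $L(X)$. On that subscheme $(X,\Gamma)$ is transversal, so we can also impose the $18ef$ equations of Lemma~\ref{lem-finite}. Let $\cY\subset\cZ$ be the resulting closed subscheme. Its fibre over the closed point of $\Spec A$ is $\cF$, and the two lifts define $\cO$-points $y_1,y_2$ in the same connected component of $\cY$.

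\emph{The scheme $\cY$ is flat over $\cO$ with reduced special fibre.} Taking $\beta$ to be the basis $U$ modulo $u^{e-1}$ defines a morphism $\cZ_\F\to Z^f$. By \eqref{eq-end} we have $\nu\equiv N$ modulo $u^{e-1}$ on the admissible locus, since $E'=eu^{e-1}$ over $\F$. So \eqref{eq-modp} shows that $\cY_\F$ is the preimage of $Y_\Phi$, where
\[
\Phi_\tau(\nu)=c_{\tau+1}^{-1}\,u^{p-1}\,\nu(u^p)\bmod u^{2e}.
\]
An infinitesimal deformation of a closed point of $\cZ_\F$ consists of a deformation of the chains, a deformation of $\Gamma$, and values of the $s_j$. Given the other data, choosing $s_3,\ldots,s_{mf+2}$ is the same as choosing a deformation of $\beta$. Hence the completed local rings of $\cZ_\F$ at closed points are power series rings in $s_1,s_2$ over those of $Z^f$.

By Theorem~\ref{thm-reduced}, the $19ef$ equations of $\cY$ therefore form a regular sequence modulo $\varpi$. So $\cY$ is flat over $\cO$ \cite[Corollary to Theorem 22.5]{Mat}. The completed local rings of the reduced finite type scheme $Y_\Phi$ are reduced, so $\cY_\F$ is reduced. It follows that $\cY$ is reduced as well.

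\emph{The points $y_1,y_2$ lie in the same connected component of $\cY[1/p]$.} We argue as in \cite[Corollary 2.4.10]{Kis09}. Let $\iota$ be an idempotent on $\cY[1/p]$. If $h=\varpi^n\iota$ extends to $\cY$ for some $n\geq1$, then $h^2=\varpi^nh$. So $h$ vanishes on the reduced scheme $\cY_\F$, and $\varpi^{n-1}\iota$ also extends. By induction $\iota$ extends to $\cY$, and it takes the same value at $y_1$ and $y_2$.

\emph{The Galois action.} Let $\Spec C\subset\Spec A$ be the scheme-theoretic image of $\cY$. The ring $C$ is reduced and flat over $\cO$, and $(X,\Gamma)$ is crystalline over $C$. Let $\mathfrak a$ run through the finite intersections of kernels of $\overline\Q_p$-points of $C$. Each $C/\mathfrak a$ is finite flat over $\cO$. Since $C[1/p]$ is reduced and Jacobson, these ideals have zero intersection, and by compactness $C=\varprojlim C/\mathfrak a$.

By Proposition~\ref{prop-criterion}, the action of $G_{K_\infty}$ on each $T(X)\otimes_AC/\mathfrak a$ extends to a crystalline action of $G_K$. By full faithfulness these actions are $C$-linear and compatible. In the limit we get a continuous representation $G_K\to\GL_3(C)$, which specializes to $T(X_j)$ at $y_j$. Call its residual representation $\overline\rho$.

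Every $\overline\Q_p$-point of $C$ lifts to $\cY$ by properness, and so has weight $(2,1,0)$ by Lemma~\ref{lem-weights}. As $C$ is reduced and flat, we obtain a map $R_{\overline\rho}\to C$, and hence a morphism $\cY[1/p]\to\Spec R_{\overline\rho}[1/p]$. The images of $y_1$ and $y_2$ lie in one connected component. This component is regular and has a rational point, so it is geometrically irreducible.
\end{proof}

\subsection{Diagonal points}

\begin{lemma}\label{lem-lattice}
Let $T$ be a stable $\cO$-lattice in a crystalline representation of weight $(2,1,0)$, and suppose that $G_K$ acts trivially on $T/\varpi T$. After enlarging $\cO$, there is a crystalline pair $(X_1,\Gamma_1)$ over $\cO$ with $T(X_1)[1/p]\cong T[1/p]$, such that $X_1$ and $\Gamma_1$ have diagonal reductions.
\end{lemma}

\begin{proof}
Write $T=T(X)$ for a crystalline pair $(X,\Gamma)$, with Breuil--Kisin module $\fM$. The module $(\fM/\varpi)[1/u]$ has a $\varphi$-invariant basis. Intersecting the resulting flag with $\fM/\varpi$ gives a flag of $\varphi$-stable direct summands. So we can choose the basis of $\fM$ in such a way that $X$, and hence $X^*$, is upper triangular modulo $\varpi$.

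Adjoin $\varepsilon=\varpi^{1/4}$ to $\cO$ and put $\delta=\operatorname{diag}(1,\varepsilon,\varepsilon^2)$. For $j=0,1,2$ the matrix $\delta^{-j}X\delta^j$ is a Frobenius matrix, describing the submodule $\delta^j\fM$. This lies between $\varpi\fM$ and $\fM$, so the corresponding Galois lattice lies between $\varpi T$ and $T$. It is therefore $G_K$-stable. Since $\Omega(\delta^{-j}X\delta^j)=\delta^{-j}\Omega(X)\delta^j$, Proposition~\ref{prop-criterion} shows that $\delta^{-j}\Gamma\delta^j$ is integral and completes $\delta^{-j}X\delta^j$ to a crystalline pair.

Take $j=1$. Both matrices of this pair remain integral after conjugation by $\delta$ and by $\delta^{-1}$. So their off-diagonal entries are divisible by $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem-zero}
If $(\overline X,\overline\Gamma)$ is a crystalline pair of diagonal matrices over $\F$, then $\overline\Gamma=0$.
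\end{lemma}

\begin{proof}
Here $N=u^e(\overline\Gamma-\overline X'\,\overline X^{-1})$ is divisible by $u^{e-1}$. Now apply Lemma~\ref{lem-finite}.
\end{proof}

The projective lines in the next proof are those of \cite[\S6.4]{BLL}.

\begin{lemma}\label{lem-fixed}
Suppose $\overline X$ is diagonal and $\overline\Gamma=0$. Then every connected component of $\cF$ contains a point of the form
\[
L_{\tau,i}=u^{\gamma_{\tau,1}+\cdots+\gamma_{\tau,i}}L_0,
\]
where each $\gamma_{\tau,i}\in\Z^3$ is a permutation of $(-1,0,1)$.
\end{lemma}

\begin{proof}
We may work over $\overline\F$, and with one $\tau$ at a time. The diagonal torus commutes with $\nabla=\frac{d}{du}$ and fixes $L(\overline X)$, so it acts on $\cF$. By Borel's fixed point theorem, each connected component contains a fixed chain. Such a chain has the stated form, except that some steps may be trivial. We show that the number of trivial steps, if positive, can be lowered within the component.

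The first step is not trivial, so there is an $i\geq1$ with $L_{i-1}\neq L_i=L_{i+1}$. Multiplying the standard basis vectors by powers of $u$ and reordering them, we get a basis $x_1,x_2,x_3$ of $L_{i-1}$ with $L_i=\langle u^{-1}x_1,x_2,ux_3\rangle$. The lattices $\Lambda$ lying strictly between
\[
L^-=\langle x_1,x_2,ux_3\rangle\qquad\text{and}\qquad L^+=\langle u^{-1}x_1,u^{-1}x_2,ux_3\rangle
\]
form a projective line through $L_i$, and none of them equals $L_{i-1}$. Each of $L_{i-1}$, $\Lambda$ and $L_{i+1}$ contains $L^-$ with colength one, so any two of them are neighbours. The operator $u^i\frac{d}{du}$ preserves $L^\pm$ and acts on $L^+/L^-$ by a scalar, namely $-1$ if $i=1$ and $0$ otherwise. It therefore preserves every $\Lambda$.

So replacing $L_i$ by $\Lambda$ gives a projective line in $\cF$. At $\Lambda=\langle x_1,u^{-1}x_2,ux_3\rangle$ we obtain a fixed chain with one fewer trivial step.
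\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Potential diagonalizability can be checked after a finite extension of $K$, and it does not depend on the choice of stable lattice \cite[Lemma 1.4.1]{BLGGT}. We may therefore assume that $\rho$ is crystalline, takes values in $\GL_3(\cO)$ and has trivial reduction, and that $e\geq2$. After a further unramified extension of $K$, and an enlargement of $\cO$, we may also assume $f>9e$.

Take $(X_1,\Gamma_1)$ as in Lemma~\ref{lem-lattice}. By Lemma~\ref{lem-zero} its reduction is $(\overline X,0)$ with $\overline X$ diagonal. Its chain reduces to a point of $\cF$. Apply Lemma~\ref{lem-fixed} to the connected component of this point, to obtain vectors $\gamma_{\tau,i}$. The resulting chain ends at $L(\overline X)$, so
\[
u^e\overline X_\tau^{-1}=\overline\theta_\tau\,u^{\gamma_{\tau,1}+\cdots+\gamma_{\tau,e}}
\]
for a diagonal $\overline\theta_\tau\in\GL_3(\F[[u]])$. Lift $\overline\theta_\tau$ to a diagonal $\theta_\tau\in\GL_3(\cO[[u]])$, and define a diagonal Frobenius matrix $X_2$ lifting $\overline X$ by
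\[
(EX_2^{-1})_\tau=\theta_\tau\prod_{i=1}^e(u-\pi_{\tau,i})^{\gamma_{\tau,i}}.
\]

The matrix $\Omega(X_2)$ is diagonal, so $\omega(X_2)=\Omega(X_2)-X_2'X_2^{-1}$ has at most simple poles at the zeros of $E$. By Theorem~\ref{thm-KL}, $T(X_2)[1/p]$ is crystalline of weight $(2,1,0)$, and by full faithfulness its three coordinate projections commute with $G_K$. Hence $T(X_2)$ is a direct sum of three crystalline characters, and in particular it is $G_K$-stable.

Proposition~\ref{prop-criterion} now gives a crystalline pair $(X_2,\Gamma_2)$ with $\Gamma_2$ diagonal. By Lemma~\ref{lem-zero} this pair reduces to $(\overline X,0)$. Its chain consists of the lattices $\prod_{j\leq i}(u-\pi_{\tau,j})^{\gamma_{\tau,j}}L_0$, and so reduces to the point supplied by Lemma~\ref{lem-fixed}. By Proposition~\ref{prop-connect}, the lattice $T(X_1)$ in $\rho$ lies on the same irreducible component as the sum of characters $T(X_2)$.\qed

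\end{document}
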